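\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,tikz-cd,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\shA}{\mathcal{A}}
\newcommand{\shB}{\mathcal{B}}
\newcommand{\shG}{\mathcal{G}}
\newcommand{\shO}{\mathcal{O}}
\newcommand{\shP}{\mathcal{P}}
\newcommand{\shQ}{\mathcal{Q}}
\newcommand{\shW}{\mathcal{W}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\IGr}{\operatorname{IGr}}
\newcommand{\IFl}{\operatorname{IFl}}

\title[The generalized Grassmannian flip for $Sp(6,\CC)$]
{On the Derived Embedding for the Generalized Grassmannian Flip of $Sp(6,\CC)$}
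\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of the theorem of Leung and Xie that the
9-fold generalized Grassmannian flip for $Sp(6,\CC)$ induces an embedding of
derived categories. One lemma on blowing-ups, applied to each side of the flip,
reduces the theorem to a statement about the exterior algebra of the tautological
bundle on $\IGr(3,6)$, which we prove directly. No mutations are performed, and no
exceptional collection or cohomology computation on $\IGr(2,6)$ is needed.
\end{abstract}

\maketitle

\section{Introduction}

According to the DK Flip Conjecture of Bondal--Orlov \cite{BO02} and Kawamata
\cite{Kaw}, a flip $Y_2\dashrightarrow Y_1$ of smooth projective varieties should
make $D^bCoh(Y_1)$ a full subcategory of $D^bCoh(Y_2)$. Known cases include the
standard flips \cite{BO95} and the flips whose common exceptional divisor is a flag
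bundle of type $\operatorname{Fl}(1,2,N)$ \cite{LXa,Ram}. For related results on
simple flops see \cite{RZ}. The analogous statement for arbitrary $K$-inequalities
is false \cite{ZZ}.

In \cite{LX}, Leung and Xie classified generalized Grassmannian flips and proved the
conjecture for the following one. Let $V=\CC^6$ be a symplectic vector space. For
$i=2,3$, let $Z_i=\IGr(i,6)$ be the variety of isotropic $i$-dimensional subspaces
of $V$, with tautological subbundle $U_i$ and $\shO(h_i)=\det U_i^\vee$. Put
$N_\omega=U_2^\perp/U_2$ and
\[
X_2=\PP_{Z_2}(N_\omega(-2h_2)\oplus\shO),\qquad
X_3=\PP_{Z_3}(U_3^\vee(-2h_3)\oplus\shO).
\]
These two 9-folds are related by a flip $g\colon X_2\dashrightarrow X_3$, which we
recall in Section \ref{geom}.

\begin{theorem}[{\cite[Theorem 1.3]{LX}}]\label{thm}
There is a fully-faithful exact functor
\[
D^bCoh(X_3)\hookrightarrow D^bCoh(X_2).
\]
\end{theorem}

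The proof in \cite{LX}, which is the only one known to us, starts from full
exceptional collections on $\IGr(2,6)$ \cite{KuzIso} and on $\IGr(3,6)$
\cite{Sam,KuzHyp}. It inserts them in two semi-orthogonal decompositions of the
common blowing-up $X$, computes $\Ext$ groups between sheaves on the exceptional
divisor $E$, carries out a sequence of mutations, and compares the outcomes by
Thomas' chess game \cite{Tho}. The purpose of this paper is to give a simpler proof.

Our argument has three parts. Firstly, for any smooth blowing-up, a semi-orthogonal
pair of subcategories on the center defines a \emph{window} in the derived category
of the blowing-up. The pushforward is fully-faithful on the window, and it is an
equivalence if the pair generates (Lemma \ref{window}). Secondly, on $Z_3$ the
bundles $\wedge^\bullet U_3^\vee$ and $\wedge^\bullet U_3^\vee(2h_3)$ give a
generating pair (Lemma \ref{LG}), so we get a window $\shW_3$ equivalent to
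$D^bCoh(X_3)$. Thirdly, on $Z_2$ we take the pair formed by
$\wedge^\bullet U_2^\vee$ and its orthogonal. The twist of $\shW_3$ by $\shO(E)$
lies in the resulting window $\shW_2$ (Lemma \ref{compare}), and the theorem follows.

The saving comes from the third part. Since only full faithfulness is needed on the
side of $X_2$, the pair on $Z_2$ is not required to generate, and we never have to
describe the orthogonal. Moreover, the one vanishing that has to be checked can be
pushed forward to $Z_3$, where it is already contained in Lemma \ref{LG}. Besides
standard facts on blowing-ups, projective bundles and ample line bundles, the whole
proof uses a single application of Bott's theorem.

\begin{remark}
Several ingredients come from earlier work.
\begin{enumerate}
\item Up to a line bundle twist, $\shW_3$ is the subcategory $\mathcal D_3$ that
Leung and Xie obtain by mutation. The plan of showing that it lies in a subcategory
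attached to $X_2$, with the help of the tautological sequences on $E$, is also
theirs. The choice of $\shW_2$ and the proof of the inclusion are different.
\item Subcategories defined by restriction to an exceptional divisor appear in
Kuznetsov's categorical resolutions \cite{KuzRes}. Lemma \ref{window} is an
elementary version, for blowing-ups, of the window principle in GIT
\cite{Seg,HL,BFK}. Its proof studies the cone of the adjunction map, as Bondal and
Orlov do for standard flips \cite{BO95}.
\item Lemma \ref{LG} is a consequence of Samokhin's exceptional collection
\cite{Sam}. We include a direct proof, based on the familiar filtration of
$\wedge^kV$, so that no fullness theorem has to be quoted.
\end{enumerate}
\end{remark}

Section 2 describes the flip and proves the lemma on windows. Section 3 contains the
two computations with vector bundles. Section 4 deduces Theorem \ref{thm}.

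\subsection*{Conventions}
Varieties are smooth and projective over $\CC$, we write $D(S)=D^bCoh(S)$, and all
functors are derived. The bundle $\PP(F)$ parametrizes lines in $F$. We omit
pullbacks of vector bundles, and write $M(E)$ for $M\otimes\shO(E)$. A subcategory is
\emph{thick} if it is strictly full, triangulated and closed under direct summands,
and $\langle\cdots\rangle$ denotes the smallest thick subcategory containing the
listed objects.

We use the following formal fact. If $\shP,\shQ\subset D(S)$ are thick and
$\Hom(\shP,\shQ)=0$, then every $M\in\langle\shP,\shQ\rangle$ fits into a
distinguished triangle
\begin{equation}\label{formal}
P\longrightarrow M\longrightarrow Q,\qquad P\in\shP,\quad Q\in\shQ.
\end{equation}
Indeed, such a triangle is functorial in $M$. Hence the objects admitting one are
closed under cones and, since idempotents split in $D(S)$, under direct summands.

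\section{The Flip and Its Windows}

\subsection{Structure of the Flip}\label{geom}
Let $E=\IFl(2,3,6)$ be the variety of isotropic flags $V_2\subset V_3\subset V$,
with projections $p_i\colon E\to Z_i$. On $E$, consider the line bundle
\[
L=U_3/U_2\cong\shO(h_2-h_3).
\]
The symplectic form identifies $U_2^\perp/U_3$ with $L^{-1}$, so there are exact
sequences
\begin{equation}\label{taut}
0\to U_2\to U_3\to L\to 0,\qquad 0\to L\to N_\omega\to L^{-1}\to 0.
\end{equation}
They exhibit $p_3$ as the $\PP^2$-bundle $\PP(U_3^\vee)$ with tautological line
subbundle $L^{-1}$, and $p_2$ as the $\PP^1$-bundle $\PP(N_\omega)$ with tautological
line subbundle $L$. After twisting, we have
$E=\PP(N_\omega(-2h_2))=\PP(U_3^\vee(-2h_3))$, and in both descriptions the
tautological line subbundle is $\shO(-h_2-h_3)$.

For any vector bundle $F$, the blowing-up of $\PP(F\oplus\shO)$ along the section
$\PP(\shO)$ is $\PP_{\PP(F)}(\shO(-1)\oplus\shO)$, and its exceptional divisor is
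$\PP(F)$ with normal bundle $\shO(-1)$. Therefore
$X=\PP_E(\shO(-h_2-h_3)\oplus\shO)$ is the blowing-up of $X_i$ along $Z_i$ for both
$i=2$ and $i=3$:
\begin{equation}\label{roof}
\begin{tikzcd}
& E \arrow[dl,swap,"p_2"] \arrow[d,hook,"j"] \arrow[dr,"p_3"] & \\
Z_2 \arrow[d,hook] & X \arrow[dl,swap,"\pi_2"] \arrow[dr,"\pi_3"] & Z_3 \arrow[d,hook]\\
X_2 \arrow[rr,dashed,"g"] & & X_3.
\end{tikzcd}
\end{equation}
The normal bundle of the common exceptional divisor is
\begin{equation}\label{normal}
\shO_E(E)\cong\shO(-h_2-h_3)\cong L(-2h_2)\cong L^{-1}(-2h_3).
\end{equation}

\subsection{Windows for a Blowing-up}
In this subsection, $\pi\colon X\to Y$ is the blowing-up of an arbitrary variety $Y$
along a smooth subvariety $Z$ of codimension $r\geq2$, with exceptional divisor
$j\colon E\hookrightarrow X$ and projection $p\colon E\to Z$. We recall the standard
facts that we need (see \cite{Orl} and \cite[Chapter 11]{Huy}).
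\begin{enumerate}
\item[(a)] The functors $\pi^*$ and $p^*$ are fully-faithful. We have
$\pi_*\shO_X(E)=\shO_Y$, and $p_*\shO_E(kE)=0$ for $0<k<r$.
\item[(b)] The right adjoint of $j_*$ is $G\mapsto j^*G(E)[-1]$. For $M\in D(E)$, the
counit fits into a distinguished triangle $M(-E)[1]\to j^*j_*M\to M$.
\item[(c)] (Orlov's formula.) An object $F\in D(X)$ lies in $\pi^*D(Y)$ if and only if
$\Hom(F,j_*p^*B(kE))=0$ for all $B\in D(Z)$ and $0<k<r$.
\end{enumerate}
By (a), (c) and adjunction, $F$ lies in $\pi^*D(Y)$ whenever $j^*F$ lies in
$p^*D(Z)$.

\begin{definition}
Let $\shA,\shB\subset D(Z)$ be thick subcategories with $\Hom(\shB,\shA)=0$. Their
\emph{window} is the thick subcategory
\[
\shW(\shA,\shB)=\{F\in D(X)\mid j^*F\in\langle p^*\shA,\ p^*\shB(E)\rangle\}.
\]
\end{definition}

Since $\Hom(p^*D(Z),p^*D(Z)(E))=0$ by (a), it follows from \eqref{formal} that $F$
lies in the window exactly when there is a distinguished triangle
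\begin{equation}\label{wtri}
p^*A_F\longrightarrow j^*F\longrightarrow p^*B_F(E),\qquad A_F\in\shA,\quad B_F\in\shB.
\end{equation}
Applying $p_*$ shows that $A_F\cong p_*j^*F$.

\begin{lemma}\label{window}
The functor $\pi_*\colon\shW(\shA,\shB)\to D(Y)$ is fully-faithful. If
$\langle\shA,\shB\rangle=D(Z)$, then it is an equivalence.
\end{lemma}

\begin{proof}
Both claims use an elementary modification along $E$. Given $F\in D(X)$ and a
distinguished triangle $M\to j^*F\to p^*C(E)$ with $C\in D(Z)$, complete the adjoint
of the second arrow to a distinguished triangle
\begin{equation}\label{mod}
F'\longrightarrow F\longrightarrow j_*p^*C(E).
\end{equation}
By (a), the map $\pi_*F'\to\pi_*F$ is an isomorphism. By (b) and the octahedral axiom
for the composition $j^*F\to j^*j_*p^*C(E)\to p^*C(E)$, there is a distinguished
triangle
\begin{equation}\label{modres}
p^*C\longrightarrow j^*F'\longrightarrow M.
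\end{equation}

\emph{Full faithfulness.} Let $F,G\in\shW(\shA,\shB)$, and modify $F$ using
\eqref{wtri}. By \eqref{modres}, $j^*F'$ is an extension of $p^*A_F$ by $p^*B_F$, so
it lies in $p^*D(Z)$. Hence $F'$ lies in $\pi^*D(Y)$. As $\pi_*F'\cong\pi_*F$, the map
$F'\to F$ is the counit $\pi^*\pi_*F\to F$. By \eqref{mod}, the natural map
\[
\RHom(F,G)\longrightarrow\RHom(\pi^*\pi_*F,G)=\RHom(\pi_*F,\pi_*G)
\]
is an isomorphism provided that $\RHom(j_*p^*B_F(E),G)=0$. This holds because, by (b),
\[
\RHom(j_*p^*B_F(E),G)=\RHom(p^*B_F,j^*G)[-1]=\RHom(B_F,A_G)[-1]=0.
\]

\emph{Essential surjectivity.} Suppose that $\langle\shA,\shB\rangle=D(Z)$, and let
$K\in D(Y)$. By \eqref{formal}, there is a distinguished triangle $B\to K|_Z\to A$
with $A\in\shA$ and $B\in\shB$. For $F=\pi^*K(E)$, it gives a distinguished triangle
$p^*B(E)\to j^*F\to p^*A(E)$. For the corresponding modification $F'$, the triangle
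\eqref{modres} reads $p^*A\to j^*F'\to p^*B(E)$. Thus $F'\in\shW(\shA,\shB)$, and
$\pi_*F'\cong\pi_*F\cong K$ by (a).
\end{proof}

\section{Computations with exterior algebras}

We return to the diagram \eqref{roof} and put
\[
\Lambda_i=\bigoplus_{k=0}^{i}\wedge^kU_i^\vee\qquad(i=2,3).
\]

\begin{lemma}\label{LG}
On $Z_3=\IGr(3,6)$, we have:
\begin{enumerate}
\item $\RHom(\Lambda_3(2h_3),\Lambda_3)=0$;
\item $\langle\Lambda_3,\Lambda_3(2h_3)\rangle=D(Z_3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $U=U_3$ and $\shO(b)=\shO(bh_3)$.

(1) By Bott's theorem \cite{Bott} for $Sp(6,\CC)$, the Schur bundle
$\Sigma^\mu U^\vee$ with $\mu_1\geq\mu_2\geq\mu_3$ has no cohomology unless the
entries of $\mu+(3,2,1)$ are nonzero and have distinct absolute values. The bundle
$\Lambda_3^\vee\otimes\Lambda_3(-2)$ is a direct sum of Schur bundles with
$-3\leq\mu_i\leq-1$ for all $i$. For these, the three entries of $\mu+(3,2,1)$ lie in
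$[-2,2]$, so they cannot have distinct nonzero absolute values.

(2) Let $\shG=\langle\Lambda_3,\Lambda_3(2)\rangle$. We have
$\Lambda_3=\shO\oplus U^\vee\oplus U(1)\oplus\shO(1)$ and the exact sequence
\begin{equation}\label{euler}
0\to U\to V\otimes\shO\to U^\vee\to0.
\end{equation}
Hence $\shG$ is generated by $\shO(b)$ and $U(b)$ for $0\leq b\leq3$, and it also
contains $U^\vee(b)$ for these $b$.

Call $b\in\{0,1,2,3\}$ \emph{good} if $\shG$ contains one of the bundles
$U\otimes U(b)$, $U\otimes U^\vee(b)$, $U^\vee\otimes U^\vee(b)$. By \eqref{euler}, it
then contains all three. The sequence \eqref{euler} also induces filtrations with the
following graded pieces:
\begin{align*}
\wedge^2V\otimes\shO(b):&\qquad U^\vee(b-1),\quad U\otimes U^\vee(b),\quad U(b+1);\\
\wedge^3V\otimes\shO(b):&\qquad \shO(b-1),\quad U^\vee\otimes U^\vee(b-1),\quad
U\otimes U(b+1),\quad\shO(b+1).
\end{align*}
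Take $b=1,2$. The first filtration shows that $b$ is good. The second shows that $b-1$
is good if and only if $b+1$ is. So $0,1,2,3$ are all good, which means that
$U\otimes\shG\subset\shG$.

Since $\shO(-1)=\wedge^3U$ is a direct summand of $U^{\otimes3}$, it follows that
$\shG$ contains $\shO(-n)$ for all $n\geq0$. The non-positive powers of an ample line
bundle generate the derived category as a thick subcategory
\cite[Theorem 4]{OrlGen}. Therefore $\shG=D(Z_3)$.
\end{proof}

\begin{lemma}\label{compare}
On $E$, every object $M\in\langle\Lambda_3,\ \Lambda_3\otimes L^{-1}\rangle$ satisfies:
\begin{enumerate}
\item $M(E)\in\langle p_2^*D(Z_2),\ \Lambda_2(E)\rangle$;
\item $\RHom_E(\Lambda_2,M(E))=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The sequences \eqref{taut} give exact sequences
\[
0\to\Lambda_2\otimes L^{-1}\to\Lambda_3\to\Lambda_2\to0,\qquad
0\to\shO\to N_\omega\otimes L^{-1}\to L^{-2}\to0.
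\]
Using them in turn, we get
\[
M\in\langle\Lambda_2,\ \Lambda_2\otimes L^{-1},\ \Lambda_2\otimes L^{-2}\rangle
\subset\langle\Lambda_2,\ p_2^*D(Z_2)\otimes L^{-1}\rangle.
\]
The claim follows, since $L^{-1}(E)=\shO(-2h_2)$ is pulled back from $Z_2$ by
\eqref{normal}.

(2) It is enough to treat $M=\Lambda_3\otimes L^{1-m}$ for $m=1,2$. Then
$M(E)=\Lambda_3(-2h_3)\otimes L^{-m}$ by \eqref{normal}, so
\[
\RHom_E(\Lambda_2,M(E))
=\RG\bigl(Z_3,\ \Lambda_3(-2h_3)\otimes p_{3*}(\Lambda_2^\vee\otimes L^{-m})\bigr).
\]
We compute the pushforward on the three summands of
$\Lambda_2^\vee=\shO\oplus U_2\oplus\wedge^2U_2$. As $L$ has degree one on the fibers
$\PP^2$ of $p_3$, we have $p_{3*}L^{-1}=p_{3*}L^{-2}=0$, so the summand $\shO$
contributes nothing. By \eqref{taut},
\[
p_{3*}(U_2\otimes L^{-m})=p_{3*}(L^{1-m})[-1],
\]
which is $\shO[-1]$ for $m=1$ and zero for $m=2$. Finally,
$\wedge^2U_2\otimes L^{-m}=L^{-m-1}(-h_3)$ has zero pushforward for $m=1$. For $m=2$
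it is the relative canonical bundle of $p_3$, with pushforward $\shO[-2]$.

In both cases $p_{3*}(\Lambda_2^\vee\otimes L^{-m})=\shO[-m]$. Consequently,
\[
\RHom_E(\Lambda_2,M(E))=\RG(Z_3,\Lambda_3(-2h_3))[-m].
\]
This vanishes by Lemma \ref{LG}(1), because $\shO$ is a direct summand of $\Lambda_3$.
\end{proof}

\section{Proof of Theorem \ref{thm}}

\subsection{The window for $\pi_3$}
By Lemma \ref{LG}, the subcategories $\langle\Lambda_3\rangle$ and
$\langle\Lambda_3(2h_3)\rangle$ of $D(Z_3)$ define a window $\shW_3$ for $\pi_3$, and
together they generate $D(Z_3)$. By Lemma \ref{window},
$\pi_{3*}\colon\shW_3\to D(X_3)$ is an equivalence. Since
$\shO(2h_3)\otimes\shO_E(E)=L^{-1}$ by \eqref{normal}, we have
\[
\shW_3=\{F\in D(X)\mid j^*F\in\langle\Lambda_3,\ \Lambda_3\otimes L^{-1}\rangle\}.
\]

\subsection{The window for $\pi_2$}
In $D(Z_2)$, take
\[
\shB=\langle\Lambda_2\rangle,\qquad\shA=\{A\in D(Z_2)\mid\RHom(\Lambda_2,A)=0\}.
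\]
Then $\Hom(\shB,\shA)=0$ by definition, so we get a window $\shW_2=\shW(\shA,\shB)$ for
$\pi_2$. By Lemma \ref{window}, $\pi_{2*}\colon\shW_2\to D(X_2)$ is fully-faithful.

\subsection{Comparing the two windows}
Let $F\in\shW_3$. By Lemma \ref{compare}(1) and \eqref{formal}, there is a
distinguished triangle
\[
p_2^*A\longrightarrow j^*F(E)\longrightarrow p_2^*B(E),\qquad A\in D(Z_2),\quad B\in\shB.
\]
Here $A\cong p_{2*}(j^*F(E))$, so Lemma \ref{compare}(2) gives
\[
\RHom(\Lambda_2,A)=\RHom_E(\Lambda_2,j^*F(E))=0.
\]
Thus $A\in\shA$ and $F(E)\in\shW_2$. We conclude that the composition
\[
D(X_3)\xrightarrow[\ \sim\ ]{(\pi_{3*}|_{\shW_3})^{-1}}\shW_3
\xrightarrow{\ -\otimes\shO(E)\ }\shW_2\xrightarrow{\ \pi_{2*}\ }D(X_2)
\]
is defined. Each of the three functors is exact and fully-faithful, and Theorem
\ref{thm} is proved. \qed

\begin{remark}
The description of $X_2$ and $X_3$ as projective bundles served only to obtain
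\eqref{roof} and \eqref{normal}. The proof therefore applies unchanged to any two
smooth projective varieties related by blowing-ups as in \eqref{roof}, with normal
bundle \eqref{normal}. An extension of this kind is also pointed out at the end of
\cite[Section 2]{LX}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BFK} M. Ballard, D. Favero and L. Katzarkov, \emph{Variation of geometric
invariant theory quotients and derived categories}, J. Reine Angew. Math. 746 (2019),
235--303.

\bibitem{BO95} A. Bondal and D. Orlov, \emph{Semiorthogonal decomposition for algebraic
varieties}, arXiv:alg-geom/9506012.

\bibitem{BO02} A. Bondal and D. Orlov, \emph{Derived categories of coherent sheaves},
Proceedings of the ICM (Beijing, 2002), Vol. II, 47--56.

\bibitem{Bott} R. Bott, \emph{Homogeneous vector bundles}, Ann. of Math. 66 (1957),
203--248.

\bibitem{HL} D. Halpern-Leistner, \emph{The derived category of a GIT quotient},
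J. Amer. Math. Soc. 28 (2015), 871--912.

\bibitem{Huy} D. Huybrechts, \emph{Fourier--Mukai transforms in algebraic geometry},
Oxford University Press, 2006.

\bibitem{Kaw} Y. Kawamata, \emph{$D$-equivalence and $K$-equivalence}, J. Differential
Geom. 61 (2002), 147--171.

\bibitem{KuzHyp} A. Kuznetsov, \emph{Hyperplane sections and derived categories},
Izv. Math. 70 (2006), 447--547.

\bibitem{KuzIso} A. Kuznetsov, \emph{Exceptional collections for Grassmannians of
isotropic lines}, Proc. Lond. Math. Soc. 97 (2008), 155--182.

\bibitem{KuzRes} A. Kuznetsov, \emph{Lefschetz decompositions and categorical
resolutions of singularities}, Selecta Math. 13 (2008), 661--696.

\bibitem{LXa} N. C. Leung and Y. Xie, \emph{DK conjecture for some $K$-inequivalences
from Grassmannians}.

\bibitem{LX} N. C. Leung and Y. Xie, \emph{On derived categories of generalized
Grassmannian flips}, arXiv:2309.11136.

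\bibitem{Orl} D. Orlov, \emph{Projective bundles, monoidal transformations, and derived
categories of coherent sheaves}, Russian Acad. Sci. Izv. Math. 41 (1993), 133--141.

\bibitem{OrlGen} D. Orlov, \emph{Remarks on generators and dimensions of triangulated
categories}, Mosc. Math. J. 9 (2009), 153--159.

\bibitem{Ram} M. Rampazzo, \emph{Fano fibrations and DK conjecture for relative
Grassmann flips}, arXiv:2403.10393.

\bibitem{RZ} M. Rampazzo and N. Zhang, \emph{A classification of simple $K$-equivalences
by roof type}, arXiv:2612.40882.

\bibitem{Sam} A. Samokhin, \emph{The derived category of coherent sheaves on
$LG_3^{\mathbf C}$}, Russian Math. Surveys 56 (2001), 592--594.

\bibitem{Seg} E. Segal, \emph{Equivalences between GIT quotients of Landau--Ginzburg
B-models}, Comm. Math. Phys. 304 (2011), 411--432.

\bibitem{Tho} R. P. Thomas, \emph{Notes on homological projective duality}, Algebraic
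geometry: Salt Lake City 2015, Proc. Sympos. Pure Math. 97.1 (2018), 585--609.

\bibitem{ZZ} N. Zhang and S. Zhang, \emph{Counterexamples to the inequality part of the
DK conjecture in every dimension at least three}, arXiv:2612.01502.

\end{thebibliography}

\end{document}
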